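\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}

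\title{Khovanskii's inequalities for vertical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal form of Khovanskii's solvability criterion for vertical systems. Consider all collections of disjoint connected subsystems, with $s_1,\dots,s_k$ equations. Generic consistency requires the Minkowski sum of their Newton polytopes to have dimension at least $\sum s_i$. We prove that dimension at least $\sum\lfloor(3s_i-1)/2\rfloor$ is sufficient, and that this function cannot be lowered at any value. For sparse systems the two conditions coincide. We deduce that Sturmfels' formula, which can be evaluated in polynomial time, gives the iterated circuit invariant of Checa and Kaihnsa up to the optimal factor $3/2$. Both results follow from an exact formula for the codimension of the resultant variety in terms of finitely many obstructions, together with a sharp bound on their size.
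\end{abstract}

\maketitle

\section{Introduction}

A system of Laurent polynomials with fixed supports and generic coefficients can fail to have a solution in the torus for only one reason: some $k$ of its equations have Newton polytopes whose Minkowski sum has dimension less than $k$. This is Khovanskii's criterion \cite[Theorem 11]{Kho16}. Its quantitative version is Sturmfels' formula \cite[Theorem 1.1]{Stu94}, by which the largest such deficit is the codimension of the set of solvable systems. In this paper we determine what remains of these statements when different equations share parameters.

\subsection*{Vertical systems.}
Let $C\in\CC^{s\times m}$ have rank $s$ and let $B\in\ZZ^{n\times m}$ have columns $b_1,\dots,b_m$. The associated \emph{vertical system} is
\[
F=C(u\star x^B),\qquad u\star x^B=(u_1x^{b_1},\dots,u_mx^{b_m}).
\]
Such systems describe steady states of reaction networks \cite{FHP25}, and they are also studied as engineered complete intersections \cite{Est24,Zhi24}. The system is \emph{generically consistent} if, for generic $u\in\CC^m$, its zero set in $(\CC^*)^n$ is nonempty of dimension $n-s$.

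Feliu, Henriksson and Pascual-Escudero \cite[Theorem 3.7]{FHP25} proved that this holds exactly when $C\diag(w)B^\top$ has rank $s$ for some $w\in\ker C$. Checa and Kaihnsa \cite[Theorem A]{CK26} gave a combinatorial criterion. Put $\Delta_X=\conv\{b_j:j\in X\}$, and let $\iota(F)$ be the maximum of $\dim\sum_i\Delta_{\mathcal C_i}$ over the iterated circuits $(\mathcal C_1,\dots,\mathcal C_k)$ of the column matroid $M(C)$. Here each $\mathcal C_i$ is a circuit after contracting the previous ones. Their theorem says that $F$ is generically consistent if and only if $\iota(F)=s$.

Both criteria provide a witness of consistency, and describe inconsistency only as the absence of a witness. Khovanskii's criterion goes the other way, since it exhibits a subsystem that is responsible for inconsistency. For sparse systems, Rado's theorem on independent transversals passes from one form to the other. Our first goal is to supply this second half for vertical systems.

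\subsection*{Resultants.}
Let $\delta(F)$ be the codimension in $\CC^m$ of the \emph{resultant variety}, the closure of the set of parameters for which $F$ has a zero in the torus. If $M(C)$ has no coloops, then
\begin{equation}\label{eq:CK}
\delta(F)=s-\iota(F)
\end{equation}
by \cite[Theorem B]{CK26}. Thus every iterated circuit bounds $\delta(F)$ from above. Matching lower bounds are given by Sturmfels' formula for sparse systems, and by the theorem of Furukawa and Ito \cite{FI21} for $\mathcal A$-discriminants. Our second goal is to find them in general.

\subsection*{Main results}
Let $\cR$ be the row space of $C$. For $P\subseteq[m]$, let $\cR_P$ consist of the vectors of $\cR$ supported in $P$, and put $s_P=\dim\cR_P$. So $s_P$ counts the independent linear combinations of the equations that involve only the terms indexed by $P$. We call $P$ a \emph{block} if $s_P>0$ and there is no partition $P=X\sqcup Y$ into nonempty sets with $\cR_P=\cR_X\oplus\cR_Y$. A \emph{packing} is a possibly empty set $\cP$ of pairwise disjoint blocks. We write
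\[
\Delta_\cP\coloneqq\sum_{P\in\cP}\Delta_P,\qquad f(t)\coloneqq\Big\lfloor\frac{3t-1}{2}\Big\rfloor .
\]
The first values of $f$ are $1,2,4,5,7,8$.

\begin{maintheorem}[Corollary \ref{cor:consistency} and Theorem \ref{thm:optimal}]\label{thm:A}
Let $F=C(u\star x^B)$ be a vertical system.
\begin{enumerate}
\item If $F$ is generically consistent, then $\dim\Delta_\cP\ge\sum_{P\in\cP}s_P$ for every packing $\cP$.
\item If $\dim\Delta_\cP\ge\sum_{P\in\cP}f(s_P)$ for every packing $\cP$, then $F$ is generically consistent.
\end{enumerate}
Moreover, (ii) becomes false if any single value of $f$ is decreased.
\end{maintheorem}

Part (i) is elementary, and the content is (ii). The blocks of a sparse system are the supports of its equations, and they have $s_P=f(s_P)=1$. Hence Theorem \ref{thm:A} contains Khovanskii's criterion. In general a gap between (i) and (ii) is unavoidable, because the numbers $s_P$ and $\dim\Delta_\cP$ do not determine generic consistency (Example \ref{ex:K4}).

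For the quantitative version, take the following maxima over all packings:
\[
\kappa(F)\coloneqq\max_\cP\Big(\sum_{P\in\cP}s_P-\dim\Delta_\cP\Big),\qquad
\kappa^+(F)\coloneqq\max_\cP\Big(\sum_{P\in\cP}f(s_P)-\dim\Delta_\cP\Big).
\]

\begin{maintheorem}[Theorem \ref{thm:bounds}, Example \ref{ex:K4} and Proposition \ref{prop:ncrank}]\label{thm:B}
Assume that $M(C)$ has no coloops.
\begin{enumerate}
\item We have $\kappa(F)\le\delta(F)\le\kappa^+(F)$.
\item We have $\iota(F)\le s-\kappa(F)\le\frac32\,\iota(F)$, and the constant $\frac32$ is optimal.
\item The number $s-\kappa(F)$ is the noncommutative rank of $\{C\diag(w)B^\top:w\in\ker C\}$. For rational $C$, it can be computed in deterministic polynomial time.
\end{enumerate}
\end{maintheorem}

For arbitrary spaces of matrices, the optimal constant comparing the noncommutative rank with the generic rank is $2$ \cite{FR04,DM18}. So (ii) is a special property of vertical systems.

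Both theorems come from an exact formula. Let $\QQ^P_0$ be the space of rational vectors supported in $P$ with coordinate sum zero, so that $B(\QQ_0^P)$ spans the direction space of $\Delta_P$. The exact formula allows certain subspaces of $\QQ^P_0$ in place of the whole space.

\begin{maintheorem}[Theorem \ref{thm:exact}, Proposition \ref{prop:flats} and Theorem \ref{thm:excess}]\label{thm:C}
Assume that $M(C)$ has no coloops. There is a finite set $\mathcal O$ of subspaces $U\subseteq\QQ^m$, with integers $c(U)\ge1$, which depend only on $M(C)$ and have the following properties.
\begin{enumerate}
\item For every exponent matrix $B$,
\[
\delta(F)=\max\Big(\sum_{i=1}^kc(U_i)-\dim\sum_{i=1}^kB(U_i)\Big),
\]
where the maximum is over $k\ge0$ and $U_1,\dots,U_k\in\mathcal O$ with disjoint supports.
\item The support $P$ of each $U\in\mathcal O$ is a block, and $U$ is cut out in $\QQ_0^P$ by equations $\sum_{j\in X}\alpha_j=0$, where the sets $X$ are flats of $M(C)^*_{\mid P}$.
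\item The codimension of $U$ in $\QQ^P_0$ is at most $\frac32(s_P-c(U))$.
\end{enumerate}
\end{maintheorem}

The existence of some finite list is a general feature of subvarieties of tori; compare \cite[Theorem 1.4]{BMZ07}. The point of Theorem \ref{thm:C} is the description (ii) and, above all, the bound (iii). The members of $\mathcal O$ are closely related to the singular subspaces of logarithmic forms of Cohen, Denham, Falk and Varchenko \cite{CDFV12}. Those arising from pencils are the multinets of Falk and Yuzvinsky \cite{FY07}, and (ii) extends the description of a multinet by its base points. To prove (iii), we compare the second derivatives of a fibre of the Gale dual map with those of its coordinatewise inverse. We then apply twice the linear version of Kneser's theorem due to Mirandola and Z\'emor \cite{MZ15}.

We do not classify the members of $\mathcal O$, and we leave open whether $\iota(F)$ itself can be computed in deterministic polynomial time.

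\subsection*{Structure of the paper.}
Section \ref{sec:prelim} recalls Kneser's theorem and translates the problem by Gale duality. Section \ref{sec:obstructions} defines obstructions and proves Theorem \ref{thm:C}. Section \ref{sec:resultant} deduces Theorems \ref{thm:A} and \ref{thm:B}, constructs the extremal examples, and treats discriminants.

\medskip
We fix some conventions.
\begin{enumerate}
\item We put $L=\ker C$. Orthogonality refers to the bilinear form $\sum_j a_ja_j'$, so $\cR=L^\perp$.
\item We regard $\CC^P$ as a coordinate subspace of $\CC^m$. The indicator vector of $P$ is $\one_P$, and $\one=\one_{[m]}$.
\item The symbols $a\star a'$ and $z^{-1}$ denote coordinatewise product and inverse. For subspaces $A$ and $A'$, the space $A\star A'$ is the span of all products.
\item We put $L_P=\one_P\star L$. This is the orthogonal complement of $\cR_P$ in $\CC^P$, and it has dimension $|P|-s_P$.
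\item The complex span of $U\subseteq\QQ^m$ is $U_\CC$. The \emph{rational hull} of $A\subseteq\CC^m$ is the smallest subspace $U\subseteq\QQ^m$ with $A\subseteq U_\CC$.
\end{enumerate}

\section{Linear algebra of vertical systems}\label{sec:prelim}

In this section and the next, $M(C)$ has no coloops. Equivalently, $L^\circ\coloneqq L\cap(\CC^*)^m$ is nonempty.

\subsection{Products of subspaces}
A nonzero subspace $A\subseteq\CC^m$ is \emph{connected} if there is no set $\varnothing\ne X\subsetneq\supp A$ with $\one_X\star A\subseteq A$. Every subspace is a direct sum of connected subspaces with disjoint supports. A set $P$ is a block exactly when $\cR_P$ is connected with support $P$.

\begin{remark}\label{rk:sets}
For any $X\subseteq[m]$, the supports of the connected summands of $\cR_X$ form a packing, and their numbers $s_P$ add up to $s_X$. Hence $\kappa(F)$ does not change if its definition allows arbitrary collections of disjoint nonempty sets.
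\end{remark}

Mirandola and Z\'emor \cite{MZ15} proved that $\dim(A\star A')\ge\dim A+\dim A'-\dim\operatorname{St}(A\star A')$ for nonzero subspaces of $\CC^P$ with full support, where $\operatorname{St}(E)=\{a\in\CC^P:a\star E\subseteq E\}$. This stabilizer is a unital subalgebra of $\CC^P$, so it is spanned by indicator vectors. We use their result in the following form.

\begin{theorem}[\cite{MZ15}]\label{thm:kneser}
Let $A,A'\subseteq\CC^m$ be nonzero subspaces with the same support. If $A\star A'$ is connected, then $\dim(A\star A')\ge\dim A+\dim A'-1$.
\end{theorem}

\subsection{Gale duality}
For a subspace $U\subseteq\QQ^m$ and $z\in L^\circ$, define
\[
N_z(U)\coloneqq U_\CC\cap(z\star\cR),\qquad c(U)\coloneqq\min_{z\in L^\circ}\dim N_z(U),\qquad\rho(U)\coloneqq\dim U-c(U).
\]
Thus $N_z(U)$ consists of the $\alpha\in U_\CC$ for which the form $\sum_j\alpha_j\,dz_j/z_j$ on $L^\circ$ vanishes at $z$. In particular, $\rho(U)$ is the generic rank of the map on $L^\circ$ given by the monomials $z^\alpha$ with $\alpha\in U\cap\ZZ^m$.

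\begin{lemma}\label{lem:gale}
We have $\delta(F)=c(\ker B)$, where the kernel is taken in $\QQ^m$. The system $F$ is generically consistent if and only if $\delta(F)=0$. If $U_1,\dots,U_k\subseteq\QQ^m$ have disjoint supports, then
\begin{equation}\label{eq:lower}
\delta(F)\ge\sum_ic(U_i)-\dim\sum_iB(U_i).
\end{equation}
In particular, $\delta(F)\ge\kappa(F)$.
\end{lemma}

\begin{proof}
The parameters for which $F$ has a zero form the image of the map $L\times(\CC^*)^n\to\CC^m$ given by $(z,x)\mapsto u=z\star x^{-B}$. Its fibres are the zero sets of $F$, and its source is irreducible of dimension $m+n-s$. This proves the second assertion. For $z\in L^\circ$, the image of its differential is $u\star(z^{-1}\star L+\operatorname{im}B^\top)$, which has codimension $\dim N_z(\ker B)$. This proves the first.

For generic $z$, the space $\bigoplus_iN_z(U_i)$ lies in $z\star\cR$, and $B$ maps it into $\sum_iB(U_i)_\CC$. The kernel of this map lies in $N_z(\ker B)$, which gives \eqref{eq:lower}. Finally, all vectors of $z\star\cR$ have coordinate sum zero, so $c(\QQ_0^P)=s_P$. Applying \eqref{eq:lower} to these spaces gives $\delta(F)\ge\kappa(F)$.
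\end{proof}

We fix a point $w\in L^\circ$ with the following two properties, for all subspaces $U\subseteq\QQ^m$ and all $X\subseteq[m]$.
\begin{enumerate}[label=(G\arabic*)]
\item We have $\dim N_w(U)=c(U)$.
\item If the inclusion $\one_X\star N_z(U)\subseteq z\star\cR$ holds for $z=w$, then it holds for all $z\in L^\circ$ near $w$.
\end{enumerate}
The spaces $N_z(U)$ form a vector bundle on the Zariski open set where they have dimension $c(U)$, and the inclusion in (G2) is a closed condition there. So $w$ only has to avoid countably many proper subvarieties of $L$, and such a point exists.

\subsection{Fibres of the Gale dual map}
Let $U\subseteq\QQ^P$, and let $T\subseteq(\CC^*)^P$ be the subtorus with Lie algebra $U^\perp\cap\CC^P$. Put $w_P=\one_P\star w$. The next lemma expresses the fact, used in \cite{CDFV12}, that a master function which is critical at a general point of a fibre is critical along that fibre.

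\begin{lemma}\label{lem:fibre}
The variety $L_P\cap(w_P\star T)$ is smooth at $w_P$, with tangent space $L_P\cap(w_P\star U^\perp)$ of dimension $\dim L_P-\rho(U)$. Its irreducible component $Z$ through $w_P$ satisfies
\[
z^{-1}\star N_w(U)\subseteq\cR_P\qquad\text{for all }z\in Z .
\]
\end{lemma}

\begin{proof}
The space $N_z(U)=U_\CC\cap(z\star\cR_P)$ depends only on the coordinates of $z$ in $P$. By (G1), the map $L_P\cap(\CC^*)^P\to(\CC^*)^P/T$ has constant rank $\rho(U)$ near $w_P$. By the constant rank theorem, its fibre is smooth at $w_P$ with the stated tangent space, and a small neighbourhood of $w_P$ maps submersively onto a manifold $Y$.

Identify the cotangent spaces of $(\CC^*)^P/T$ with $U_\CC$ by translation. Then $N_z(U)$ is the conormal space of $Y$ at the image of $z$. Therefore $N_z(U)=N_w(U)$ for $z\in Z$ near $w_P$. This gives the inclusion for those $z$, and hence for all $z\in Z$ by Zariski density.
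\end{proof}

We call $Z$ the \emph{fibre} of $U$ in $L_P$.

\section{Obstructions to generic consistency}\label{sec:obstructions}

Rescaling the columns of $C$ changes neither the blocks nor the numbers $s_P$, $c(U)$ and $\delta(F)$. In this section we therefore assume that $w=\one$. We write $N(U)=N_\one(U)$, so that
\[
N(U)=U_\CC\cap\cR,\qquad c(U)=\dim N(U),\qquad\rho(U)=\dim\,(U_\CC+\cR)/\cR .
\]

\subsection{An exact formula for the codimension}
The following notion is an analogue, for subspaces, of a cyclic flat of a matroid.

\begin{definition}\label{def:obstruction}
A nonzero subspace $U\subseteq\QQ^m$ with support $P$ is an \emph{obstruction} if
\begin{enumerate}[label=(O\arabic*)]
\item $c(U')<c(U)$ for every subspace $U'\subsetneq U$, and
\item $\rho(U')>\rho(U)$ for every subspace $U'$ with $U\subsetneq U'\subseteq\QQ^P$.
\end{enumerate}
It is \emph{decomposable} if $U=U'\oplus U''$, where $U'$ and $U''$ are nonzero, have disjoint supports, and satisfy $c(U)=c(U')+c(U'')$. We let $\mathcal O$ be the set of indecomposable obstructions.
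\end{definition}

Condition (O1) says that $U$ is the rational hull of $N(U)$. It implies that $c(U)\ge1$, that $\supp N(U)=P$, and that
\begin{equation}\label{eq:O1}
\text{every rational vector orthogonal to $N(U)$ is orthogonal to $U$.}
\end{equation}
Condition (O2) says that
\begin{equation}\label{eq:O2}
U=\QQ^P\cap(U_\CC+\cR).
\end{equation}
Every rational subspace is the kernel of some exponent matrix. So, by Lemma \ref{lem:gale} and \eqref{eq:CK}, the function $c$ and the set $\mathcal O$ depend only on $M(C)$.

\begin{theorem}\label{thm:exact}
For every $B$ there are $k\ge0$ and $U_1,\dots,U_k\in\mathcal O$ with disjoint supports for which equality holds in \eqref{eq:lower}.
\end{theorem}

\begin{proof}
If $\delta(F)=0$, take $k=0$. Otherwise let $U_0\ne0$ be the rational hull of $N(\ker B)$. Then $U_0\subseteq\ker B$ and $N(U_0)=N(\ker B)$, so $c(U_0)=\delta(F)$. Put
\[
P=\supp U_0,\qquad U=\QQ^P\cap\big((U_0)_\CC+\cR\big).
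\]
Then $\rho(U)=\rho(U_0)$, and \eqref{eq:O2} holds. The rational hull of $N(U)$ contains $U_0$, and $U_\CC=(U_0)_\CC+N(U)$. So this hull is $U$, and $U$ is an obstruction. Since $B(U_0)=0$, we get
\[
c(U)-\dim B(U)\ge c(U)-\dim U/U_0=c(U_0)=\delta(F).
\]

It remains to decompose $U$. By induction on the dimension, it suffices to show that the summands $U'$ and $U''$ of a decomposable obstruction are obstructions. We have $N(U)=N(U')\oplus N(U'')$. So $U$ is contained in the sum of the rational hulls of $N(U')$ and $N(U'')$, and these hulls must be $U'$ and $U''$. This gives (O1). For $P'=\supp U'$, equation \eqref{eq:O2} gives
\[
\QQ^{P'}\cap(U'_\CC+\cR)\subseteq\QQ^{P'}\cap U=U'.
\]
The same holds for $U''$, which gives (O2).
\end{proof}

\subsection{Obstructions and flats}
For the rest of this section, fix an obstruction $U$ with support $P$, and let $Z$ be its fibre in $L_P$. We consider the following subspaces of $\CC^P$:
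\[
N=N(U),\qquad H=U^\perp\cap\CC^P,\qquad K=L_P\cap H,\qquad W=\operatorname{span}\{z^{-1}:z\in Z\}.
\]
By Lemma \ref{lem:fibre}, $K$ is the tangent space of $Z$ at $\one_P$, and
\begin{equation}\label{eq:NW}
N\star W\subseteq\cR_P .
\end{equation}
The vector $\one_P\in L_P$ is orthogonal to $N$. So \eqref{eq:O1} gives $U\subseteq\QQ_0^P$ and $\one_P\in K$. We define the \emph{excess} of $U$ as
\[
d(U)\coloneqq\dim K-1\ge0 .
\]
Since $\dim K=|P|-s_P-\rho(U)$, we have
\begin{equation}\label{eq:codim}
\dim\QQ_0^P/U=s_P-c(U)+d(U).
\end{equation}

\begin{proposition}\label{prop:flats}
\leavevmode
\begin{enumerate}
\item If $\beta\in\CC^P$ and the form $\sum_j\beta_j\,dz_j/z_j$ vanishes on $Z$, then $\beta\in U_\CC$.
\item The space $H$ is spanned by indicator vectors of flats of $M(C)^*_{\mid P}$. In particular, $\mathcal O$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a normal projective variety birational to $Z$. For each prime divisor $D$ on it, put $\nu^D=(\operatorname{ord}_Dz_j)_{j\in P}$. We claim that these vectors span $H$. They lie in $H$, because monomials with exponent in $U$ are constant on $Z$. Conversely, suppose that $\alpha\in\ZZ^P$ is orthogonal to all of them. Then $z^\alpha$ has no zeros or poles, so it is constant on $Z$. Hence $\alpha$ lies in $K^\perp\cap\CC^P=U_\CC+\cR_P$, and $\alpha\in U$ by \eqref{eq:O2}. This proves the claim.

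The residue along $D$ of the form in (i) is $\sum_j\beta_j\nu^D_j$, so (i) follows from the claim.

For (ii), fix $D$ and an integer $t$, and let $X=\{j\in P:\nu^D_j\ge t\}$. The matroid $M(C)^*_{\mid P}$ is represented by the coordinate functions on $L_P$. A linear combination of the functions indexed by $X$ has order at least $t$ along $D$, so $X$ is a flat. Choose a linear section $\sigma\colon L_X\to L_P$ of the coordinate projection, and put $\tilde z=\sigma(\one_X\star z)$. Then $\tilde z_j=z_j$ for $j\in X$, and every coordinate of $\tilde z$ has order at least $t$. For $\alpha\in N$, the inclusion \eqref{eq:NW} gives
\[
0=\sum_{j\in P}\alpha_j\frac{\tilde z_j}{z_j}=\sum_{j\in X}\alpha_j+\sum_{j\in P\setminus X}\alpha_j\frac{\tilde z_j}{z_j}\qquad\text{on }Z.
\]
The last sum vanishes along $D$. Thus $\one_X$ is orthogonal to $N$, and $\one_X\in H$ by \eqref{eq:O1}. Each $\nu^D$ is a linear combination of such vectors $\one_X$, so (ii) follows from the claim.
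\end{proof}

\subsection{The excess of an indecomposable obstruction}
We need a criterion for decomposability and a lower bound on $\dim W$.

\begin{lemma}\label{lem:split}
If $\one_X\star N\subseteq\cR_P$ for some $\varnothing\ne X\subsetneq P$, then $U$ is decomposable.
\end{lemma}

\begin{proof}
Let $\alpha\in N$ and $\beta=\one_X\star\alpha$. For $z\in Z$ near $\one_P$ we have $\alpha\in N_z(U)$ by Lemma \ref{lem:fibre}. So (G2) gives $z^{-1}\star\beta\in\cR_P$. As $Z\subseteq L_P$, the form $\sum_j\beta_j\,dz_j/z_j$ vanishes on $Z$. By Proposition \ref{prop:flats}(i), $\beta$ lies in $U_\CC\cap\cR=N$. Hence $\one_X\star N\subseteq N$.

The complex span of $\{\alpha\in U:\one_X\star\alpha\in U\}$ therefore contains $N$. By (O1), this subspace is all of $U$. So $U=U'\oplus U''$ with $U'=\one_X\star U$ and $U''=\one_{P\setminus X}\star U$, and both are nonzero because $\supp U=P$. Finally, $\one_X\star N\subseteq N$ gives $N=N(U')\oplus N(U'')$.
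\end{proof}

\begin{lemma}\label{lem:square}
We have $\dim(K\star K)\le\dim W$, and every rational vector of $K\star K$ lies in $W$.
\end{lemma}

\begin{proof}
Let $a\in K$. Choose a holomorphic curve $z(t)$ in $Z$ with $z(0)=\one_P$ and $z'(0)=a$. As $Z$ lies in the torus with Lie algebra $H$, we can write
\[
\log z(t)=ta+\tfrac12t^2h+O(t^3),\qquad h\in H .
\]
Differentiating $z(t)\in L_P$ and $z(t)^{-1}\in W$ at $t=0$ gives
\begin{equation}\label{eq:second}
a\in W,\qquad a\star a+h\in L_P,\qquad a\star a-h\in W .
\end{equation}
In particular $K\subseteq W$. Consider the vector space
\[
\Lambda=\{(v,v')\in L_P\times W:\ v-v'\in H\}
\]
and the map $\Sigma\colon\Lambda\to\CC^P$ given by $(v,v')\mapsto v+v'$. The squares $a\star a$ span $K\star K$, so \eqref{eq:second} shows that $K\star K\subseteq\Sigma(\Lambda)$. The kernel of $\Sigma$ contains all pairs $(a,-a)$ with $a\in K$, and the kernel of the projection $\Lambda\to W$ is $K\times\{0\}$. Therefore
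\[
\dim(K\star K)\le\dim\Lambda-\dim K\le\dim W .
\]

Now let $q\in K\star K$ be rational, and write $q=v+v'$ with $(v,v')\in\Lambda$. Then $q=2v-(v-v')$ lies in $L_P+H$, so it is orthogonal to $N$. By \eqref{eq:O1}, $q\in H$. It follows that $v\in L_P\cap H=K\subseteq W$, and hence $q\in W$.
\end{proof}

\begin{theorem}\label{thm:excess}
If $U$ is indecomposable, then $P$ is a block and
\[
c(U)+2d(U)\le s_P .
\]
Equivalently, $\dim\QQ^P_0/U\le\frac32(s_P-c(U))$.
\end{theorem}

\begin{proof}
The spaces $N$, $K$, $W$ and $\cR_P$ all have support $P$. We claim that $\cR_P$, $N\star W$ and $K\star K$ are connected. Suppose that one of them is preserved by multiplication by $\one_X$, where $\varnothing\ne X\subsetneq P$.

Since $\one_P\in W$, we have $N\subseteq N\star W\subseteq\cR_P$. So in the first two cases $\one_X\star N\subseteq\cR_P$. In the third case $\one_X\in K\star K$, because $\one_P\in K\star K$. Then $\one_X\in W$ by Lemma \ref{lem:square}, and \eqref{eq:NW} again gives $\one_X\star N\subseteq\cR_P$. In all cases Lemma \ref{lem:split} yields a contradiction. This proves the claim, and in particular $P$ is a block.

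Theorem \ref{thm:kneser} and Lemma \ref{lem:square} now give
\[
\dim W\ge\dim(K\star K)\ge2\dim K-1=2d(U)+1 .
\]
A second application of Theorem \ref{thm:kneser} gives
\[
s_P\ge\dim(N\star W)\ge\dim N+\dim W-1\ge c(U)+2d(U).
\]
The equivalent form follows from \eqref{eq:codim}.
\end{proof}

This completes the proof of Theorem \ref{thm:C}.

\section{Newton polytopes and the resultant variety}\label{sec:resultant}

\subsection{Bounds for the codimension}
We now return from obstructions to Newton polytopes.

\begin{theorem}\label{thm:bounds}
If $M(C)$ has no coloops, then
\[
\kappa(F)\le\delta(F)\le\kappa^+(F)\qquad\text{and}\qquad\iota(F)\le s-\kappa(F)\le\tfrac32\,\iota(F).
\]
\end{theorem}

\begin{proof}
The first inequality of each pair follows from Lemma \ref{lem:gale} and \eqref{eq:CK}. Choose $U_1,\dots,U_k$ as in Theorem \ref{thm:exact}. Let $P_i=\supp U_i$, $c_i=c(U_i)$ and $d_i=d(U_i)$. By Theorem \ref{thm:excess}, $\cP=\{P_1,\dots,P_k\}$ is a packing. By \eqref{eq:codim},
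\[
\dim\Delta_\cP=\dim\sum_iB(\QQ_0^{P_i})\le\dim\sum_iB(U_i)+\sum_i(s_{P_i}-c_i+d_i).
\]
Since $\delta(F)=\sum_ic_i-\dim\sum_iB(U_i)$, we obtain
\begin{equation}\label{eq:upper}
\delta(F)\le\sum_i(s_{P_i}+d_i)-\dim\Delta_\cP .
\end{equation}
As $c_i\ge1$, Theorem \ref{thm:excess} gives $d_i\le\lfloor(s_{P_i}-1)/2\rfloor$. Hence $s_{P_i}+d_i\le f(s_{P_i})$, and $\delta(F)\le\kappa^+(F)$.

The spaces $\cR_{P_i}$ have disjoint supports, so $\sum_is_{P_i}\le s$. Using Theorem \ref{thm:excess} again,
\[
2\sum_id_i\le s-\sum_ic_i\le s-\delta(F)=\iota(F).
\]
So \eqref{eq:upper} gives $\delta(F)\le\kappa(F)+\frac12\iota(F)$, which is the last inequality.
\end{proof}

Each block lies in one connected component of $M(C)$, and $f(t)=t$ for $t=1,2$. So $\delta(F)=\kappa(F)$ whenever all components of $M(C)$ have rank at most two. The case of rank one is Sturmfels' formula.

\begin{corollary}\label{cor:consistency}
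Parts (i) and (ii) of Theorem \ref{thm:A} hold for every vertical system.
\end{corollary}

\begin{proof}
If $M(C)$ has no coloops, combine Theorem \ref{thm:bounds} with Lemma \ref{lem:gale}. If $j$ is a coloop, then $u_jx^{b_j}$ is a linear combination of the equations, so $F$ is not generically consistent. In this case $\{j\}$ is a block with $s_{\{j\}}=1$ and $\dim\Delta_{\{j\}}=0$, so the hypothesis of (ii) fails as well.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{thm:optimal}
For every $s\ge1$ there is a vertical system with $s$ equations which is not generically consistent, has $\dim\Delta_{[m]}=f(s)-1$, and satisfies $\dim\Delta_\cP\ge\sum_{P\in\cP}f(s_P)$ for every packing $\cP\ne\{[m]\}$.
\end{theorem}

\begin{proof}
Write $s=2k+1+\varepsilon$ with $k\ge0$ and $\varepsilon\in\{0,1\}$, so that $f(s)=3k+1+\varepsilon$. We use variables $x_i,y_i,z_i$ for $1\le i\le k$, and one more variable $v$ if $\varepsilon=1$. Consider the system
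\begin{equation}\label{eq:book}
\begin{aligned}
F_{p_i}&=u_{i4}\,z_i/x_i-u_{i3}\,z_i-u_{i2}\,y_i &&(1\le i\le k),\\
F_{q_i}&=-u_{i5}\,z_i/y_i+u_{i3}\,z_i-u_{i1}\,x_i &&(1\le i\le k),\\
F_0&=u_0+\varepsilon u'v+\textstyle\sum_{i=1}^k(u_{i1}x_i+u_{i2}y_i),\\
F_r&=u''/v-u'v&&(\text{only if }\varepsilon=1).
\end{aligned}
\end{equation}
We have
\[
u_{i1}x_iF_{p_i}-u_{i2}y_iF_{q_i}=z_i\big(u_{i1}u_{i4}+u_{i2}u_{i5}-u_{i3}(u_{i1}x_i+u_{i2}y_i)\big).
\]
So if all parameters are nonzero and the system has a zero in the torus, then
\[
\Big(u_0+\sum_{i=1}^k\frac{u_{i1}u_{i4}+u_{i2}u_{i5}}{u_{i3}}\Big)^2=\varepsilon u'u'' .
\]
Hence the system is not generically consistent.

The coefficient matrix of \eqref{eq:book} is the signed incidence matrix of a graph $G$, with the row of one vertex $\infty$ removed. The graph is the union of the complete graphs on $\{0,\infty,p_i,q_i\}$ and, if $\varepsilon=1$, the triangle on $\{0,\infty,r\}$. We call these subgraphs \emph{pages}, and their common edge $0\infty$ the \emph{spine}. The spine carries the term $u_0$, with exponent $0$, and different pages involve different variables. The six monomials of the $i$-th page are
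\[
1,\ z_i,\qquad x_i,\ z_i/x_i,\qquad y_i,\ z_i/y_i .
\]
Their exponents are the vertices of an octahedron. So any three of them span an affine plane, and any five span an affine space of dimension three.

The space $\cR$ consists of the coboundaries of functions on the vertices of $G$. For a block $P$, the graph $G-P$ thus has $s_P+1$ components, and $P$ is the set of edges joining different components. If $P$ meets a page, it contains a nonempty cut of that page. Any two nonempty cuts of a complete graph share an edge. So each page meets at most one block of a given packing $\cP$.

Suppose first that no block of $\cP$ contains the spine. For $P\in\cP$, the vertices $0$ and $\infty$ lie in the same component of $G-P$. Hence $\cR_P$ is a direct sum over the pages, and $P$ lies in a single page. If this is the triangle, then $s_P=\dim\Delta_P=1$. Otherwise $s_P\le2\le\dim\Delta_P$. In both cases $\dim\Delta_P\ge f(s_P)$. Different blocks involve different variables, so the required inequality holds.

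Suppose now that some $P\in\cP$ contains the spine. It meets every page, so $\cP=\{P\}$. Let $t_i\in\{0,1,2\}$ be the number of components of $G-P$ contained in $\{p_i,q_i\}$. Let $t_0=1$ if $\varepsilon=1$ and $\{r\}$ is a component, and let $t_0=0$ otherwise. Then
\[
s_P=1+t_0+\sum_{i=1}^kt_i .
\]
Since $0\in\Delta_P$, the dimension of $\Delta_P$ is the sum of the contributions of the pages. The triangle, if present, contributes $1$. The $i$-th page contains at least three edges of $P$, and at least five if $t_i\ge1$. So it contributes at least $2$ if $t_i=0$, and $3$ otherwise. If $t_i<2$ for some $i\ge1$, then
\[
\dim\Delta_P\ge t_0+\tfrac32\Big(1+\sum_{i=1}^kt_i\Big)=\tfrac32s_P-\tfrac12t_0\ge f(s_P).
\]
Otherwise $\dim\Delta_P=3k+\varepsilon$ and $f(s_P)=3k+1+t_0$. The required inequality then holds if $t_0<\varepsilon$. If $t_0=\varepsilon$, then $P=[m]$ and $\dim\Delta_P=f(s)-1$.
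\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\begin{example}\label{ex:K4}
For $s=3$, the graph $G$ is $K_4$ and the system is
\[
u_4z/x-u_3z-u_2y=0,\qquad -u_5z/y+u_3z-u_1x=0,\qquad u_0+u_1x+u_2y=0 .
\]
It is Gale dual to the classical net on the braid arrangement; see \cite{FY07}. By Theorem \ref{thm:optimal}, it satisfies all the inequalities in Theorem \ref{thm:A}(i) but is not generically consistent. So $\kappa(F)=0$, and $\iota(F)=2$ by Theorem \ref{thm:bounds}. Taking $k$ copies with disjoint variables and parameters gives $s-\kappa(F)=3k$ and $\iota(F)=2k$. Hence the constant in Theorem \ref{thm:B}(ii) is optimal, also for large systems.

Now replace the term $u_3z$ by $u_3z^2$ in both equations. This moves one vertex of the octahedron outwards along its diagonal, which changes none of the numbers $\dim\Delta_X$. Every packing has at most one block, so the numbers $s_P$ and $\dim\Delta_\cP$ are unchanged too. However, the terms with parameters $\{u_0,u_2,u_4\}$ and $\{u_1,u_3\}$ form an iterated circuit. Its Minkowski sum has the independent directions $(0,1,0)$, $(-1,0,1)$ and $(-1,0,2)$. By \eqref{eq:CK}, the new system is generically consistent.
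\end{example}

\subsection{Computing the lower bound}
Let $\mathcal M$ be a linear space of maps from an $s$-dimensional space to $\CC^n$. By \cite{FR04}, its noncommutative rank equals
\[
s-\max_A\big(\dim A-\dim\mathcal M(A)\big),
\]
where $A$ runs over the subspaces of the source and $\mathcal M(A)$ is the span of all images of $A$. If $\mathcal M$ is given by rational matrices, this number can be computed in deterministic polynomial time \cite{GGOW20,IQS18}.

\begin{proposition}\label{prop:ncrank}
If $M(C)$ has no coloops, then the noncommutative rank of $\{C\diag(z)B^\top:z\in L\}$ is $s-\kappa(F)$.
\end{proposition}

\begin{proof}
The transposed matrices represent the maps $\cR\to\CC^n$ given by $a\mapsto B(a\star z)$. We must therefore show that
\[
\kappa(F)=\max_{A\subseteq\cR}\big(\dim A-\dim B(A\star L)\big).
\]
For a packing $\cP$, take $A=\bigoplus_{P\in\cP}\cR_P$. Then $A\star L\subseteq\bigoplus_P(\QQ_0^P)_\CC$, so $\dim B(A\star L)\le\dim\Delta_\cP$. This proves that $\kappa(F)$ is at most the maximum.

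Conversely, let $A\subseteq\cR$. Let $P_1,\dots,P_k$ be the supports of the connected summands of $A\star L$, and put $A_i=\one_{P_i}\star A$. The $i$-th summand is $A_i\star L_{P_i}$, and both factors have support $P_i$. It lies in $(\QQ_0^{P_i})_\CC$, because all vectors of $A\star L$ have coordinate sum zero. By Theorem \ref{thm:kneser}, its codimension there is at most $s_{P_i}-\dim A_i$. Since $\sum_i\dim A_i\ge\dim A$, we obtain
\[
\dim\sum_i\Delta_{P_i}\le\dim B(A\star L)+\sum_is_{P_i}-\dim A .
\]
By Remark \ref{rk:sets}, this gives $\dim A-\dim B(A\star L)\le\kappa(F)$.
\end{proof}

This completes the proof of Theorem \ref{thm:B}.

\subsection{Defective toric varieties}
Let $\overline B$ be the matrix $B$ with a row of ones added, and assume that it has rank $n+1$. For $C=\overline B$, the resultant variety is the cone over the dual of the projective toric variety of $B$, and $\delta(F)-1$ is its dual defect. In this case the lower bound is always attained. The equality below is essentially the theorem of Furukawa and Ito \cite{FI21}. We include a short proof in our notation for the sake of the algorithmic consequence.

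\begin{corollary}
If $C=\overline B$ and $M(C)$ has no coloops, then $\delta(F)=\kappa(F)$. Hence the dual defect can be computed from $B$ in deterministic polynomial time.
\end{corollary}

\begin{proof}
We use the point $w$ of Section \ref{sec:prelim}, without rescaling. Let $V=\ker\overline B\subseteq\QQ^m$. Then $V_\CC=L$, and $\delta(F)=c(V)$ because vectors of $w\star\cR$ have coordinate sum zero. Let $Z$ be the fibre of $V$ in $L$. It has dimension $\dim L-\rho(V)=c(V)$. Since $\one\in\cR$, every $z\in Z$ near $w$ lies in $N_z(V)=N_w(V)$. Hence $Z$ is dense in the linear space $N_w(V)$.

Let $P_1,\dots,P_k$ be the classes of coordinates that are proportional on $N_w(V)$, and put $U=\bigoplus_i\QQ_0^{P_i}$. By unique factorization, a monomial is constant on $Z$ exactly when its exponent lies in $U$. So $V\subseteq U$, the fibre of $U$ in $L$ is again $Z$, and $\rho(U)=\rho(V)$.

Reciprocals of pairwise nonproportional linear forms are linearly independent. So the span of $\{z^{-1}:z\in Z\}$ contains each $\one_{P_i}\star w^{-1}$. Lemma \ref{lem:fibre} then gives $w^{-1}\star N_w(U)\subseteq\bigoplus_i\cR_{P_i}$. Moreover $U\cap\ker B=V$, so $\dim U/V=\dim\sum_i\Delta_{P_i}$. Therefore
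\[
\delta(F)=c(U)-\dim U/V\le\sum_is_{P_i}-\dim\sum_i\Delta_{P_i}\le\kappa(F),
\]
by Remark \ref{rk:sets}. Lemma \ref{lem:gale} and Proposition \ref{prop:ncrank} finish the proof.
\end{proof}

\end{document}
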